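# The modulus of an equipotential annulus: a counterexample and a short proof of corrected bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K^*$ be an invariant component of degree $k$ of the filled Julia set of a polynomial of degree $d$. The main theorem of Blokh, Oversteegen and Timorin (arXiv:2606.20188) bounds the modulus of an equipotential annulus around $K^*$ above and below by multiples of its Green level $\varepsilon$. We show that the upper bound is false as stated, so the theorem cannot be proved at full strength. The true decay exponent is $\log k/\log d$, not $1$. We give a short proof of a corrected upper bound and of a stronger lower bound. We also recover the original inequality when $\varepsilon$ is not small, and improve the accompanying Hausdorff measure estimates.

## 1. Results

### Setting

Let $f$ be a polynomial of degree $d$ with filled Julia set $K$ and Green function $g$, so that $g\circ f=d\cdot g$. Let $K^*$ be an invariant component of $K$ on which $f$ has degree $k$, where $1<k<d$. (In [BOT], $k$ is written $d_*$.) For $t>0$, let $U_t$ be the component of $\{g<t\}$ containing $K^*$, and put
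$$M(t)=\operatorname{mod}(U_t\setminus K^*),\qquad\text{where } \operatorname{mod}\{1<|z|<R\}=\frac{\log R}{2\pi}.$$

Let $\varepsilon$ be the largest $t$ for which $U_t\setminus K^*$ contains no critical point of $f$. Put $U^*=U_\varepsilon$ and $M=M(\varepsilon)$. Let $\Lambda\ge\varepsilon$ be the largest value of $g$ at a critical point of $f$, and define the integer $m\ge 0$ by
$$d^m\varepsilon\le\Lambda<d^{m+1}\varepsilon.$$
We use the constants
$$\delta=\frac{\log k}{\log d},\qquad c_0=\frac{d-k}{k-1},\qquad \kappa=1+c_0=\frac{d-1}{k-1}.$$
Finally, $G'\subset\mathbb R/\mathbb Z$ is the set of arguments of smooth or broken external rays accumulating in $K^*$, and $H=\mathcal H^\delta(G')$ is its $\delta$-dimensional Hausdorff measure.

### Previous work

DeMarco and McMullen [DM, Theorem 4.4] obtained bounds which, as explained in [BOT], take the form $C\varepsilon\le M\le C\varepsilon+C'$. This upper bound does not tend to $0$ with $\varepsilon$.

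Petersen and Zakeri [PZ, Theorem A] proved that $\dim_H G'\le\delta$. Blokh, Oversteegen and Timorin [BOT, Theorem 1.4.1] proved equality, with $k^{-2}\le H\le c_0k^\delta$. Their main theorem [BOT, Theorem 1.5.1] asserts that, for $m>0$,
$$2\pi M\ \ge\ \Big(\frac d{d-1}\Big)^{m+1}\frac{\varepsilon}{k},\tag{L}$$
$$2\pi M\ \le\ \frac{d^{3m+2}}{k^{3m-2}}\cdot\frac{(d-k)\,\varepsilon}{H^2}\ \le\ \frac{d^{3m+2}(d-k)\,\varepsilon}{k^{3m-6}}.\tag{U}$$
I know of no other treatment of these inequalities.

### What is new

**Theorem A (corrected bounds).** For every $m\ge0$,
$$\kappa\Big(\frac d{d-1}\Big)^m\varepsilon\ \le\ 2\pi M\ \le\ \kappa\,\varepsilon^{\delta}\,(\Lambda+\log4)^{1-\delta}.$$

The two sides are asymptotically equal when $\Lambda=\varepsilon\to\infty$. The next theorem shows that the exponent $\delta$ is also the right one as $\varepsilon\to0$.

**Theorem B (no linear upper bound).**

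1. For every sufficiently small $\varepsilon>0$ there is a quartic polynomial with this value of $\varepsilon$, with $k=2$, $m=1$ and a critical point on $\partial U^*$, such that $2\pi M>\sqrt\varepsilon/8$.
2. For every pair $(f,K^*)$ with $\varepsilon\le e^{-d}$,
$$M\ \ge\ \frac{\varepsilon^\delta}{23\,d^{m+2}\,(\log(1/\varepsilon))^{1-\delta}}.$$

For the polynomials in part 1, (U) would give $2\pi M\le2^{14}\varepsilon$, which is false once $\varepsilon\le2^{-34}$. Theorems A and B together show that, for fixed $d,k,m$,
$$\frac{\log M}{\log\varepsilon}\longrightarrow\delta=\dim_HG'\qquad\text{uniformly as }\varepsilon\to0.$$

**Theorem C (Hausdorff measure).** We have $1/k\le H\le c_0^{1-\delta}$. In particular, $\dim_HG'=\delta$.

Since $c_0k>1$, both bounds improve those of [BOT].

**Corollary D (status of the original theorem).** Let $m>0$.

1. Inequality (L) and the second inequality in (U) always hold.
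2. The first inequality in (U) holds whenever $\varepsilon\ge3d^{-3m}$.
3. There is $\varepsilon_0(d,k,m)>0$ such that both upper bounds on $M$ in (U) fail for every pair $(f,K^*)$ with $\varepsilon<\varepsilon_0$.

The upper bound in Theorem A comes from two short lemmas. One lifts rectangles, and the other estimates the capacity of $K^*$. It uses no external rays, invariant gaps, approximating measures or specially constructed metric. No result of [BOT] is used in any proof below.

**The error in [BOT].** The proof of (U) relies on Lemma 3.4.2 there. At level $0$, that lemma gives $\mathcal H^\delta(G'\cap J)\le C|J|$ for every arc $J$, with $C$ independent of $J$. This would make $\mathcal H^\delta|_{G'}$ absolutely continuous, which is impossible because $G'$ has length zero and $H>0$.

## 2. Standard facts

For (F1)–(F3) see [DH], [DM] and [PZ, §§2–3].

**(F1)** The $U_t$ are Jordan domains shrinking to $K^*$, which is a nondegenerate continuum with connected complement. The map $f:U_t\to U_{dt}$ is proper. Its degree is one more than the number of critical points in $U_t$, counted with multiplicity. For $t\le\varepsilon$ it is polynomial-like of degree $k$ with filled Julia set $K^*$. In that case $f:U_t\setminus K^*\to U_{dt}\setminus K^*$ is a $k$-sheeted covering.

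**(F2)** If $f$ is monic, the Böttcher map $\phi(z)\sim z$ sends $\{g>\Lambda\}$ conformally onto $\{|w|>e^\Lambda\}$, and $g=\log|\phi|$ there. Thus for $t>\Lambda$ the set $\overline{U_t}$ contains $K$ and has logarithmic capacity $e^t$.

**(F3)** Call the zeros of the holomorphic function $\partial g/\partial z$ on $\mathbb C\setminus K$ *singular points*, and their $g$-values *singular levels*. Counted with multiplicity, the singular points are the escaping critical points of $f$ and their iterated preimages. Put
$$L(t)=\int_{\partial U_t}|\nabla g|\,|dz|.$$
This is the mass of $\Delta g$ in $U_t$, so it is nondecreasing and at most $2\pi$. If $(a,b)$ contains no singular level, then the curves $\partial U_t$, $a<t<b$, fill a flat cylinder in the metric $|\nabla g||dz|$. It has height $b-a$ and circumference $L(t)$, and its vertical lines are gradient lines of $g$.

**(F4)** ([R, Chapter 5]) Let $E$ be a nondegenerate continuum with connected complement.

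- We have $\operatorname{diam}E\le4\operatorname{cap}E$.
- The normalized conformal map $\mathbb C\setminus E\to\{|w|>1\}$ is asymptotic to $z/\operatorname{cap}E$ at infinity.
- Every monic polynomial $Q$ of degree $n$ has sup norm $\|Q\|_E\ge(\operatorname{cap}E)^n$. There are monic $Q_n$ of degree $n$, with all zeros in $E$, such that $\|Q_n\|_E^{1/n}\to\operatorname{cap}E$ (Fekete polynomials).

We also use three basic rules of extremal length [A, Chapter 4].

- *Grötzsch inequality.* The moduli of disjoint essential subannuli of an annulus $A$ add up to at most $\operatorname{mod}A$.
- *Parallel rule.* If disjoint conformal rectangles of height $h$ and total width $w$ join the two ends of $A$, then $\operatorname{mod}A\le h/w$.
- *Dirichlet principle.* If $u$ is locally Lipschitz on $A$ and tends to $0$ and $1$ at the two ends, then $1/\operatorname{mod}A\le\iint_A|\nabla u|^2$.

## 3. Proof of Theorem A

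After an affine conjugacy we may assume that $f$ is monic. Put $T=\Lambda+\log4$.

The first lemma is the usual transformation rule for extremal length under a branched covering (compare [KL]). What matters is that it remains valid above the level $\varepsilon$.

**Lemma 1.** $M(t)\le M(dt)/k$ for every $t>0$.

*Proof.* View $U_{dt}\setminus K^*$ as a cylinder of circumference $1$ and height $M(dt)$, with $K^*$ at the bottom. Cut it along finitely many vertical lines into open rectangles containing no critical value of $f$. All inverse branches of $f$ are univalent on each rectangle.

Let $s=\min(t,\varepsilon)$. A thin bottom strip of each rectangle lies in $U_{ds}\setminus K^*$. By (F1), exactly $k$ inverse branches send this strip into $U_s\setminus K^*$. These branches send the whole rectangle into $U_t\setminus K^*$, and they send its vertical lines to curves running from $K^*$ to $\partial U_t$. The lifted rectangles are disjoint, with height $M(dt)$ and total width $k$. Apply the parallel rule. ∎

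**Lemma 2.** $-\log\operatorname{cap}K^*\le c_0T$.

*Proof.* By (F2) and (F4), $\operatorname{diam}K\le4e^\Lambda=e^T$. Take $a_1,\dots,a_n\in K^*$ and set
$$Q(z)=\prod_j(z-a_j),\qquad P(w)=\prod_j(w-f(a_j)).$$
Since $f$ is monic, $|P(w)|=\prod_{f(z)=w}|Q(z)|$, with preimages counted with multiplicity. If $w\in K^*$, then $k$ of its preimages lie in $K^*$ and the other $d-k$ lie in $K$. Writing $\gamma=\operatorname{cap}K^*>0$, we get
$$\gamma^n\le\|P\|_{K^*}\le\|Q\|_{K^*}^k\,e^{n(d-k)T}.$$
Let $Q$ run through the Fekete polynomials and take $n$-th roots. This gives $\gamma\le\gamma^ke^{(d-k)T}$, as claimed. ∎

**Upper bound.** Let $\Lambda<t<s$. By (F2), the Grötzsch inequality and (F4),
$$2\pi M(t)+(s-t)\le2\pi M(s)=s-\log\operatorname{cap}K^*+o(1)\qquad(s\to\infty).$$
Hence $2\pi M(t)\le t+c_0T$ by Lemma 2.

Since $\varepsilon<T$, there is $n\ge1$ with $d^n\varepsilon=xT$ and $1\le x<d$. Then $k^{-n}=(\varepsilon/(xT))^\delta$, and $n$ applications of Lemma 1 give
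$$2\pi M\le k^{-n}(xT+c_0T)=\varepsilon^\delta T^{1-\delta}\,\frac{x+c_0}{x^\delta}.$$
Finally, $x+c_0\le\kappa x^\delta$ on $[1,d]$, because equality holds at both endpoints and $x^\delta$ is concave.

**Lower bound.** This is the Grötzsch argument also used in [DM] and [BOT]. From $g\circ f=d\cdot g$ we get
$$L(t)=\frac{\deg(f|_{U_t})}{d}\,L(dt).$$
The degree equals $k$ for $t\le\varepsilon$. It is at most $d-1$ for $t\le\Lambda$, since $U_t$ then omits a critical point. Therefore
$$L(t)\le2\pi\Big(\frac kd\Big)^n\Big(\frac{d-1}d\Big)^m\qquad\text{for } t\le d^{1-n}\varepsilon,\ n\ge1.\tag{1}$$
Adding the moduli of the cylinders in (F3) gives
$$2\pi M\ge\int_0^\varepsilon\frac{2\pi\,dt}{L(t)}\ge\Big(\frac d{d-1}\Big)^m\sum_{n\ge1}\frac{(d-1)d^{-n}\varepsilon}{(k/d)^n}=\kappa\Big(\frac d{d-1}\Big)^m\varepsilon.\qquad∎$$

## 4. An explicit counterexample: Theorem B(1)

For $2\le c\le3$, let
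$$f_c(z)=\frac c{2c-1}\,z^2\big(3z^2-4(1+c)z+6c\big),\qquad f_c'(z)=\frac{12c}{2c-1}\,z(z-1)(z-c).$$
The critical points are $0,1,c$, and $f_c(0)=0$, $f_c(1)=c$.

For $c=2$ the orbit $1\mapsto2\mapsto0$ is bounded. For $c=3$ the orbit $1\mapsto3\mapsto-81/5\mapsto\cdots$ escapes, because $|f_3(z)|\ge2|z|$ for $|z|\ge10$. The Green function depends continuously on the polynomial [BH]. Hence $\eta=g_{f_c}(1)$ takes every sufficiently small positive value.

Fix $c$ with $0<\eta\le1$. Write $f=f_c$, and let $K^*$ be the component of $K$ containing $0$. Its only critical point is $0$, so $k=2$.

**Step 1: $\varepsilon=\eta$ and $m=1$.** We claim that $g<\eta$ on $[0,1)$. Otherwise $g|_{[0,1]}$ attains its maximum at some $x\in(0,1)$, with $g(x)\ge\eta$. Since $g(\bar z)=g(z)$, the point $x$ is singular. Thus $f^j(x)=c$ for some $j\ge0$, and $g(x)=4^{1-j}\eta$ forces $j\le1$. But $x\ne c$, and $f(x)<c$ because $f$ increases on $[0,1]$. This proves the claim.

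It follows that $1\in\partial U_\eta$, while $0$ is the only critical point in $U_\eta$. So $\varepsilon=\eta$, $\Lambda=4\varepsilon$ and $m=1$.

**Step 2: two uniform estimates.** Since $\frac35\le\frac c{2c-1}\le\frac23$,
$$|f(z)|\ge\tfrac35\cdot\tfrac14\big(4c-\tfrac{11}4\big)\ge\tfrac{63}{80}>\tfrac34\qquad\text{for }|z|=\tfrac12.\tag{2}$$
Also $|f(z)|\le27\max(1,|z|)^4$ everywhere. Iterating this gives
$$g(z)\le\log^+|z|+\log3.\tag{3}$$

**Step 3: $K^*\subset\{|z|\le\frac12\}$.** The quadratic-like map $f|_{U^*}$ fixes its critical point. By the straightening theorem [DH], it is topologically conjugate near $K^*$ to $z^2$. So $K^*$ is the closure of a union of topological discs $B_j\ni0$, $j\ge0$, with $f(B_{j+1})=B_j$ and $B_0\subset\{|z|<\frac12\}$. By (2) and induction, every $B_j$ lies in $\{|z|<\frac12\}$.

**Step 4: pulling back a fixed annulus.** Let $V_0=\{|z|<\frac34\}$, and let $V_n$ be the component of $f^{-n}(V_0)$ containing $K^*$. By (2), $V_1\subset\{|z|<\frac12\}$. Hence the $V_n$ are nested, and $f^n:V_n\to V_0$ has degree $2^n$ and is branched only at $0$. The preimage in $V_n$ of $\{\frac12<|z|<\frac34\}$ is therefore an annulus surrounding $K^*$, of modulus $2^{-n}\log(3/2)/2\pi$.

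Choose $n$ with $\varepsilon/8<4^{-n}\le\varepsilon/2$. By (3), $g<2\cdot4^{-n}\le\varepsilon$ on $V_n$, so $V_n\subset U^*$. Thus
$$2\pi M\ge2^{-n}\log\tfrac32>\sqrt{\varepsilon/8}\,\log\tfrac32>\sqrt\varepsilon/8.\qquad∎$$

Theorem A gives $2\pi M\le7\sqrt\varepsilon$ for these polynomials, so it is sharp up to a constant factor in this family.

## 5. The general lower bound: Theorem B(2)

We start with a thin cylinder close to $K^*$ and extend it upward along gradient lines. Only a controlled number of these lines are obstructed.

**The cylinder.** Fix $n\ge2$ and put $h=d^{-n}\varepsilon$. At most $d-k\le d-2$ critical points escape, so $(h,dh)$ contains at most $d-2$ singular levels. It therefore contains an interval $(a,a+h)$ with none.

By (F3) and (1), the corresponding cylinder has conformal coordinates
$$(x,y)\in(\mathbb R/L\mathbb Z)\times(0,h),\qquad y=g-a,\qquad L\le2\pi(k/d)^n.$$
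Put $b=\varepsilon-a$, so that $h<\frac23\varepsilon\le b\le\varepsilon$.

Continue each vertical line upward as a gradient line until it reaches level $\varepsilon$ or a singular point. At level $t$ it lies on $\partial U_t$, because its lower part lies in $U_t$. Let $Z$ be the set of $x$ whose line meets a singular point below level $\varepsilon$.

**Counting obstructed lines.** An escaping critical point has $j$-th preimages in $\{\varepsilon\le g<d\varepsilon\}$ for at most one $j$, and this $j$ is at most $m$. So that region contains at most $d^{m+1}$ singular points, counted with multiplicity.

By (F1), $f^j$ is locally conformal and $k^j$-to-one on $U_{d^{1-j}\varepsilon}\setminus K^*$ for $j\ge1$. Hence the curves $\partial U_t$ with $d^{-j}\varepsilon\le t<d^{1-j}\varepsilon$ carry at most $k^jd^{m+1}$ singular points in total. A singular point of multiplicity $r$ is reached by $r+1\le2r$ ascending gradient lines. Therefore
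$$\#Z\le2d^{m+1}(k+\dots+k^n)\le4d^{m+1}k^n.$$

**The extended annulus.** Put
$$w(x)=\min\{b,\ h+\operatorname{dist}(x,Z)\},\qquad A=\{(x,y):0<y<w(x)\},$$
with $w\equiv b$ if $Z$ is empty. Send $(x,y)\in A$ to the point of level $a+y$ on the gradient line labelled $x$. This map is well defined because $w=h$ on $Z$. It is injective because gradient lines do not meet at nonsingular points. It is conformal because a harmonic conjugate of $g$ is constant along gradient lines. Thus $A$ embeds as an essential subannulus of $U^*\setminus K^*$.

Since $w$ is $1$-Lipschitz, the function $u=y/w(x)$ satisfies $|\nabla u|^2\le2/w^2$ almost everywhere on $A$. The Dirichlet principle gives
$$\frac1M\le2\int_0^L\frac{dx}{w(x)}\le\frac{2L}b+4\,\#Z\,\log\frac bh\le k^n\Big(\frac{6\pi d^{-n}}\varepsilon+16\,d^{m+1}n\log d\Big).$$

**Choice of $n$.** Let $\ell=\log(1/\varepsilon)\ge d$, and let $n$ be the least integer with $d^{-n}\le\varepsilon\ell$. Since $\varepsilon\ell\le de^{-d}<1/d$, we have $n\ge2$. Minimality gives $d^n<d/(\varepsilon\ell)\le1/\varepsilon$. Hence $n\log d\le\ell$ and $k^n\le k(\varepsilon\ell)^{-\delta}$, and
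$$\frac1M\le k(\varepsilon\ell)^{-\delta}\,\ell\,(6\pi+16d^{m+1})\le23\,d^{m+2}\varepsilon^{-\delta}\ell^{1-\delta}.\qquad∎$$

## 6. Proof of Theorem C

Assume that $f$ is monic, and let $\sigma(\theta)=d\theta$ on $\mathbb T=\mathbb R/\mathbb Z$. Only countably many external rays meet singular points. Let $E$ be the union of the grand orbits of their arguments, which is again countable. For $\theta\notin E$, let $R_\theta(t)$ be the point of level $t$ on the ray of argument $\theta$, so that $f(R_\theta(t))=R_{\sigma\theta}(dt)$. Put
$$X_t=\{\theta\notin E:R_\theta(t)\in\partial U_t\},\qquad X=\bigcap_{t>0}X_t=G'\setminus E,\qquad Y=\bigcap_{t>0}\overline{X_t}.$$
Each $X_t$ is nonempty, since all but countably many points of $\partial U_t$ lie on these rays. The sets $X_t$ shrink as $t\downarrow0$ and are relatively closed in $\mathbb T\setminus E$. Hence $G'$, $X$ and the compact set $Y$ differ by countable sets, and all three have measure $H$.

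The injection $\theta\mapsto R_\theta(t)$ of $X_t$ into $\partial U_t$ preserves cyclic order, because rays are disjoint. For $t<\varepsilon$, the map $f:\partial U_t\to\partial U_{dt}$ is an orientation-preserving covering of degree $k$. Moreover, every $f$-preimage of $R_\theta(dt)$ is $R_{\theta'}(t)$ for some $\theta'\in\sigma^{-1}(\theta)$. These facts give:

$(*)$ For $t<\varepsilon$, the map $\sigma:X_t\to X_{dt}$ is onto and exactly $k$-to-one. If $P\subset X_{dt}$ is finite, then $\sigma$ sends successive points of $X_t\cap\sigma^{-1}P$ to successive points of $P$.

**Lower bound.** We use a counting form of the mass distribution principle. Choose a one-point set $P_0\subset X_\varepsilon$ and define $P_n=X_{d^{-n}\varepsilon}\cap\sigma^{-1}P_{n-1}$. By $(*)$, $\#P_n=k^n$.

Let $J$ be an open arc with $d^{-j-1}<|J|\le d^{-j}$. Then $\sigma^j$ is injective on $J$, so for $n\ge j$,
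$$\#(J\cap P_n)\le k^{n-j}\le k^{n+1}|J|^\delta.$$
A finite cover of $Y$ by open arcs also covers $P_n$ for all large $n$. It therefore satisfies $\sum|J|^\delta\ge1/k$. Since $Y$ is compact, $H\ge1/k$.

**Upper bound.** Following an idea of [BOT], we first find $d-k$ disjoint open arcs of length $1/d$ that miss $X$.

By the lower bound, $X$ is infinite. Fix $t<\varepsilon$ and a finite set $F\subset X$ with more than $d$ points. Put $P=\sigma F$, which has at least two points, and $P'=X_t\cap\sigma^{-1}P\supset F$. Let $\lambda_i$ be the lengths of the arcs complementary to $P'$. By $(*)$, the fractional parts of the numbers $d\lambda_i$ are the lengths of the arcs complementary to $P$, each occurring $k$ times. Hence
$$\sum_i\lfloor d\lambda_i\rfloor=d-k.$$
So there are $d-k$ disjoint open arcs of length $1/d$ that miss $F$. Let $F$ increase to a dense subset of $X$, and pass to a subsequential limit of these arcs. We obtain $d-k$ disjoint arcs $(\alpha_i,\alpha_i+1/d)$ that miss $X$.

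Now set
$$B_1=\mathbb T\setminus\bigcup_i[\alpha_i,\alpha_i+1/d),\qquad B_{n+1}=B_1\cap\sigma^{-1}B_n.$$
Then $\bigcap_nB_n$ contains all but countably many points of $X$. Every point of $\mathbb T$ has exactly $k$ preimages in $B_1$, so $B_n$ has length $(k/d)^n$.

Let $b_n$ be the number of half-open arcs forming $B_n$. A left endpoint of $B_{n+1}$ is either a left endpoint of $B_1$ or a preimage in $B_1$ of a left endpoint of $B_n$. Thus $b_1\le d-k$ and $b_{n+1}\le d-k+kb_n$, which gives $b_n\le c_0(k^n-1)$. By Hölder's inequality, the arcs $J$ of $B_n$ satisfy
$$\sum|J|^\delta\le(c_0k^n)^{1-\delta}(k/d)^{n\delta}=c_0^{1-\delta}.$$
Their lengths tend to $0$, so $H\le c_0^{1-\delta}$. ∎

## 7. Proof of Corollary D

1. Inequality (L) follows from Theorem A, because $\kappa>1>\frac d{(d-1)k}$. The second inequality in (U) says that $H\ge k^{-2}$, which follows from Theorem C.

2. Suppose $m\ge1$ and $\varepsilon\ge3d^{-3m}$. Then $\Lambda<d^{m+1}\varepsilon\le\frac13d^{3m}\varepsilon$ and $\log4<\frac23d^{3m}\varepsilon$. Since $d^{1-\delta}=d/k$, Theorem A gives
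$$2\pi M\le\kappa\,(d/k)^{3m}\varepsilon.$$
It remains to check that $\kappa H^2\le d^2k^2(d-k)$. This holds because $\kappa\le2(d-k)$ and, by Theorem C, $H\le d$.

3. By Theorem B(2), $M/\varepsilon\to\infty$ uniformly as $\varepsilon\to0$ with $d,k,m$ fixed. So for small $\varepsilon$, $2\pi M$ exceeds the larger of the two bounds in (U). ∎

**Remarks.** The stretching deformation of [BH] multiplies $\varepsilon$ by an arbitrary positive number and preserves $d,k,m$. By Theorem B(2), no bound $M\le C\varepsilon$ holds along any whole stretching ray. In particular, the linear upper bound stated for $m=0$ in [BOT, Theorem 1.5.2] also fails, and Theorem A replaces it.

I have not determined the exact threshold at which (U) begins to fail. I also do not know whether the logarithmic factor in Theorem B(2) can always be removed.
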